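# Exact crossover scaling of a dissipative sandpile model on small world networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dissipative sandpile model (DSM) of Bhaumik and Santra is analyzed rigorously on small world networks (SWN) made by adding shortcuts of density $\phi$ to the square lattice. In the thermodynamic limit the avalanche size and area are shown to have the same mean field (MF) tail $A(\phi)n^{-1/2}$ for every $\phi>0$. The crossover from lattice to MF behavior is then solved as $\phi\to0$. For toppling waves it occurs at the size $\ln(1/\phi)/(8\pi\phi)$, and its scaling function satisfies a closed equation that involves only the square lattice. The avalanche amplitude is determined asymptotically and is of order $\sqrt{\ln(1/\phi)/\phi}$. The coexistence scaling form proposed from simulations, which gives $\phi^{-0.41}$, therefore cannot hold in this limit.

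## I. INTRODUCTION

A few long range links can change the large scale behavior of a lattice completely. The small world network of Watts and Strogatz [1] is the standard example. In the version of Newman and Watts [2] the lattice is kept, and shortcuts of density $\phi$ are added between random sites. In two dimensions the graph distance feels the shortcuts beyond the length $\phi^{-1/2}$.

The sandpile of Bak, Tang and Wiesenfeld (BTW) [3] is the basic model of self organized criticality. Its steady state is described by the burning test [4], and its avalanches decompose into toppling waves that are trees of a random spanning forest [5,6]. The MF exponent $\tau_s=3/2$ is exact on the Bethe lattice [7]. The corresponding tail has been proved, up to constant factors, on high dimensional graphs of bounded degree [8] and on Galton–Watson trees [9]. On the square lattice the avalanches are now known to be finite [10], but their exponents are open. None of these theorems covers an SWN, which has unbounded degrees and arbitrarily large planar regions without shortcuts.

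Sandpiles on SWNs have been studied by simulation. De Arcangelis and Herrmann [11] observed a crossover to MF exponents. Bhaumik and Santra [12] found BTW and MF scaling to coexist in a DSM, and later found similar behavior for stochastic toppling rules [13]. Above a characteristic value $x_c\sim\phi^{-\alpha_x}$ of the size or the area $x$ they proposed

$$P(x,\phi)=x^{-3/2}\,\phi^{-\Delta_x\alpha_x}\,\mathsf f(x\phi^{\alpha_x}),\tag{1}$$

with $\Delta_x\alpha_x\approx0.41$ for the size and $0.38$ for the area.

In this paper the model of Ref. [12] is treated rigorously. The MF tail is obtained with its exact amplitude, the dependence of the amplitude on $\phi$ is derived, and a coexistence scaling law is proved for the waves. The relevant size is not $1/\phi$ but carries a logarithm. Logarithmic corrections for diffusion on these networks were predicted earlier by self consistent perturbation theory [14].

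Several ideas are borrowed. Regeneration times and a stationary weight for the harmonic flow come from random walks on trees [15], and a tree of lattices is also used for mixing problems on SWNs [16]. The replacement of many small traps by a uniform killing rate is classical [17]. The decay of successive waves in high dimension goes back to Refs. [7,18].

## II. DSM ON SWN

The network is the $L\times L$ periodic square lattice with $\lfloor2\phi L^2\rfloor$ uniformly random shortcuts, without self links or double links. A node $i$ of degree $k_i$ topples when its height satisfies $h_i\ge k_i$. It then loses $k_i$ grains, and each neighbor independently receives one grain with probability $p=1-\epsilon$. It is assumed that

$$\epsilon=\epsilon_L\to0,\qquad \epsilon_L\ge L^{-2+\eta}\quad\text{for some }\eta>0 .$$

The dissipation factor of Ref. [12] was measured there to be of order $1/L$, which is in this range.

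A grain is added at a uniformly random node $o$ in the steady state. The size $s$ is the number of topplings and the area $a$ is the number of toppled nodes. A *wave* is the set of nodes that topple when $o$ is toppled once and all other nodes are relaxed. The waves are denoted by $W_1,\dots,W_\omega$. The law of the avalanche, averaged over networks, has a limit $P_\phi$ as $L\to\infty$ (Sec. IV). In this limit let $Q_\phi(n)$ be the mean number of waves with at least $n$ nodes, and let

$$\Phi_\phi(\lambda)=\Big\langle\sum_j\big(1-e^{-\lambda|W_j|}\big)\Big\rangle=\lambda\int_0^\infty e^{-\lambda n}Q_\phi(n)\,dn .$$

**Theorem 1.** *For every $\phi>0$ there is $A(\phi)\in(0,\infty)$ such that, as $n\to\infty$,*

$$P_\phi(s\ge n)\sim P_\phi(a\ge n)\sim Q_\phi(n)\sim A(\phi)\,n^{-1/2}.\tag{2}$$

Here $\sim$ means that the ratio tends to one.

The crossover is expressed through the massive spanning forest of $\mathbb Z^2$. Each tree of this forest has one root, and each root has weight $\kappa$. Let $Y$ be $\kappa$ times the number of sites in the tree containing the origin, and put

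$$\psi_\kappa(u)=\Big\langle\frac{1-e^{-uY}}{Y}\Big\rangle .$$

This is the function $\Phi(\kappa u)$ for the square lattice with uniform dissipation $\kappa$ and no shortcuts. For $z>0$ let $F_\kappa(z)$ be the positive solution of

$$F=\psi_\kappa(z+F).\tag{3}$$

It is unique, because $\psi_\kappa'\le\langle e^{-zY}\rangle<1$ on $[z,\infty)$.

**Theorem 2.** *Put $\kappa=8\pi\phi/\ln(1/\phi)$. As $\phi\to0$, the mean $\langle Y\rangle$ stays between two positive constants, and*

$$A(\phi)^2\sim\frac{2}{\pi\kappa\langle Y\rangle}=\frac{\ln(1/\phi)}{4\pi^2\langle Y\rangle\,\phi},\tag{4}$$

$$\Phi_\phi(\kappa z)-F_\kappa(z)\to0\quad\text{for every }z>0.\tag{5}$$

*Uniformly in small $\kappa$,*

$$F_\kappa(z)\sim\sqrt{2z/\langle Y\rangle}\quad(z\to0),\qquad F_\kappa(z)\sim\psi_\kappa(z)\quad(z\to\infty).\tag{6}$$

Thus waves much smaller than $1/\kappa$ follow the square lattice law, and waves much larger than $1/\kappa$ follow the MF law. Equation (3) describes the whole range in between.

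Below, $C$ and $\delta$ denote positive constants that may change from line to line. They may depend on $\phi$ in Secs. III–VI, but not in Sec. VII. Wilson's algorithm and electrical networks are used as in Ref. [19], and standard planar random walk estimates as in Ref. [20].

## III. RANDOM WALK ON SWN

As $L\to\infty$, the neighborhood of $o$ converges to the following graph $\mathcal T$. The *root plane* is a copy of $\mathbb Z^2$ with origin $o$. Each of its sites carries a Poisson number of shortcuts with mean $\mu=4\phi$. A shortcut $e$ joins its site $x_e$ to the root $y_e$ of an independent copy $\mathcal T_e$ of $\mathcal T$. Hence every shortcut is a bridge.

The Mecke formula for Poisson processes will be used often. It states that the mean of a sum over the shortcuts of the root plane equals $\mu\sum_x$ of the mean with one extra shortcut inserted at $x$. By iteration, an almost sure property of $\mathcal T$ holds on both sides of every shortcut.

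Let $X$ be the walk that crosses each edge at rate one, with transition probability $p_t$ and Green function $G=\int_0^\infty p_t\,dt$. The symbol $E_x$ denotes the average over the walk from $x$, and $\mathbb E$ includes the average over the network.

Being a local limit, $\mathcal T$ is unimodular, and the network seen from $X_t$ is stationary [21]. The mean number of jumps before time $t$ onto sites with a given property is therefore $t\,\mathbb E[k_o;\,o\text{ has the property}]$.

A shortcut that $X$ crosses exactly once in all time is called a *cut*. A quantity is *negligible* if it is at most $Ce^{-t^\delta}$.

**Lemma 1.** *The mean $\mathbb E p_t(o,o)$ is negligible. Outside an event of negligible probability, $X$ does not visit $o$ after time $t$, and before time $t$ it makes at most $t^2$ jumps and crosses at least $t^{1/3}$ cuts.*

*Proof.* Call a site good if its degree is at most $B$ and every $B\times B$ square of its plane containing it carries at least three ends of shortcuts. For large $B$, the root is bad with probability at most $e^{-\delta B}$.

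Let $S$ be a finite set of good sites, and tile each plane by such squares. Suppose that $n_1$ tiles lie inside $S$ and $n_2$ tiles meet $S$ partly. Each of the latter contains an edge of the boundary $\partial S$, so $|\partial S|\ge n_2$. The shortcuts between the $n_1$ full tiles form a forest on these tiles, so at least $n_1$ shortcuts leave their union. At most $B^3n_2$ of them end in $S$. Hence $|\partial S|\ge n_1-B^3n_2$, and altogether $|\partial S|\ge|S|/(2B^5)$.

By Cheeger's inequality, the spectrum of the Laplacian with zero boundary values on bad sites lies above $B^{-12}$. Therefore

$$\mathbb E p_t(o,o)\le e^{-t/B^{12}}+\mathbb E[1+tk_o;\ o\text{ bad}],$$

which is negligible for $B\approx t^{1/13}$. In particular $\mathcal T$ is transient.

A visit to $o$ after time $t$ has probability at most $k_o\int_t^\infty p_\sigma(o,o)\,d\sigma$, whose mean is negligible. The bound on the number of jumps holds because a visit to a site of degree above $\sqrt t$ before time $t$ has negligible probability.

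Put $r=\sqrt t$. By stationarity, outside an event of negligible probability, no site entered at a time $\sigma\le t$ is occupied after time $\sigma+r$. Then a new site is visited in every interval of length $2r$, and a shortcut that is not recrossed within time $r$ is never recrossed.

At a new site, the unused shortcuts are independent of the past. By transience there is a fixed positive probability that the walk leaves along one of them within unit time and does not return within time $r$. One such trial can be made in each block of duration $4r$. Comparison with a binomial variable gives at least $t^{1/3}$ cuts. ∎

On the finite network let $\Delta$ be the matrix with $\Delta_{ii}=k_i$ and $\Delta_{ij}=-p$ for neighbors $i,j$.

**Lemma 2.** *The entries of $\Delta^{-1}$ in a fixed ball around $o$ converge in law, jointly with the ball, to those of $G$ on $\mathcal T$.*

*Proof.* The matrix $p\Delta^{-1}$ is the Green function of $X$ killed at rate $\epsilon k_i/p$. The contribution of times up to a fixed $T$ converges by local convergence. Since $2p_t(x,y)\le p_t(x,x)+p_t(y,y)$, it is enough to show that $\int_T^\infty e^{-\epsilon t}\,\mathbb E p^{(L)}_t(o,o)\,dt$ is small when $T$ and then $L$ are large.

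Choose $t_1$ as a power of $\ln L$ so large that the negligible terms of Lemma 1 at time $t_1$ are below $L^{-2}$. Reveal the shortcuts as the walk visits their ends. Up to time $t_1$ the walk can be coupled to the walk on $\mathcal T$, with failure probability at most $(\ln L)^CL^{-2}$. Indeed, at most $t_1^2$ jumps are made, and each new endpoint is nearly uniform on the torus.

Because $p^{(L)}_t(o,o)$ decreases in $t$, the integral is at most

$$\int_T^\infty\mathbb E p_t(o,o)\,dt+C(t_1+\epsilon^{-1})(\ln L)^CL^{-2}.$$

The last term tends to zero. ∎

## IV. STEADY STATE OF DSM ON SWN

The random losses change the set of recurrent configurations, so the burning test has to be adapted. For each ordered pair of neighbors let $b_{ji}$ be an independent indicator with mean $p$. Call a nonempty set $S$ *forbidden* if

$$h_i<\sum_{j\in S}b_{ji}\quad\text{for all }i\in S .$$

The following count is needed [22]. If integer thresholds satisfy $k_i'\ge\sum_jb_{ji}$, then the number of configurations with $h_i<k_i'$ and no forbidden set is $\det[k'_i\delta_{ij}-b_{ji}]$. This is the enumeration of parking functions of a directed graph, applied to $k_i'-1-h_i$.

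**Lemma 3.** *On a finite connected graph, a stable configuration $h$ has steady state probability*

$$\pi(h)=\mathrm{Prob}(h\text{ has no forbidden set})/\det\Delta .$$

*Proof.* Give every node an independent two sided sequence of instructions, each listing the neighbors that receive a grain in one toppling. Let $b_{ji}$ be read from the most recently used instruction at $j$.

A state consists of the heights and the sequences. Toppling uses the next instruction and shifts the sequence, and untoppling is the inverse operation. This defines an action $\Theta_u$ of integer vectors $u$. It preserves the product of counting measure on heights and the law of the instructions.

Let $\mathcal R$ be the set of stable states without a forbidden set. Its measure is the mean of $\det[k_i\delta_{ij}-b_{ji}]$. This equals $\det\Delta$, since the entries are independent.

Addition of a grain followed by relaxation maps $\mathcal R$ into itself. Indeed, if $S$ is forbidden after a legal toppling at $j$, then $S\setminus\{j\}$ is nonempty and was forbidden before it.

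Next, no state of $\mathcal R$ remains stable under $\Theta_{-u}$ with $u\ge0$, $u\neq0$. To see this, let $S$ be the set on which $u$ is maximal. The new height at $i\in S$ is at least $h_i+k_i-\sum_{j\in S}b_{ji}$, so stability would make $S$ forbidden.

Now suppose that a state and its image under $\Theta_u$ both lie in $\mathcal R$. Its image under $\Theta_{\min(u,0)}$ is stable, because each height is at most that in one of the two states. Hence $u\ge0$, and by symmetry $u=0$.

The addition map is thus injective on $\mathcal R$. It is also piecewise measure preserving, so it preserves the measure restricted to $\mathcal R$. Under this measure the future instructions are independent of the heights, so $\pi$ is stationary. It is the only stationary law because the maximal stable configuration can be reached from every other. ∎

Three results on the wired uniform spanning forest are used for the limit.

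1. In a transient unimodular random graph of finite mean degree, every tree of this forest has one end [23].
2. In that case, if $o$ is made an additional root, its tree is finite [24].
3. For one ended forests, the BTW steady states of growing subgraphs with absorbing boundary converge. When a finite set $\Lambda$ is withheld from burning, the unburnt set has the law of the descendants of $\Lambda$ in the forest, and is finite in the limit [25].

**Lemma 4.** *The heights of the DSM near $o$ converge in law to the BTW steady state of $\mathcal T$.*

*Proof.* Fix a finite set $\Lambda$. Burn, one by one, any node $i\notin\Lambda$ with $h_i\ge\sum_{j\text{ unburnt}}b_{ji}$, and let $U$ be the set that remains.

For a state of $\mathcal R$ to have a given $U$, two conditions are necessary and sufficient. First, $U^c$ can be burnt while $U$ is withheld. Second, $U$ has no forbidden subset, and no node of $U\setminus\Lambda$ can burn when only $U$ is left. The two conditions involve disjoint sets of heights and indicators.

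The count above applies to the first condition, with thresholds $k_i-\sum_{j\in U}b_{ji}$. Therefore

$$\pi(U,h|_U)=\frac{\det\Delta^U}{\det\Delta}\,q_\epsilon(U,h|_U).\tag{7}$$

Here $\Delta^U$ is the restriction of $\Delta$ to $U^c$, with each diagonal entry lowered by $p$ times the number of neighbors in $U$. The factor $q_\epsilon$ is the probability of the second condition, a polynomial in $\epsilon$.

Extend $\Delta^U$ by the identity on $U$. It then differs from $\Delta$ only on $U$ and its neighbors. The ratio in Eq. (7) is therefore a polynomial in $\epsilon$ and finitely many entries of $\Delta^{-1}$, and it converges by Lemma 2.

Equation (7) also holds, with $\epsilon=0$, for subgraphs of $\mathcal T$ with absorbing boundary, and gives the same limits. These limits sum to one by result 3. Scheffé's lemma completes the proof. ∎

Since $\epsilon\to0$, the probability of a loss during any fixed number of topplings tends to zero. Avalanches on $\mathcal T$ are finite [23,26]. Hence $P_\phi$ exists and is the law of the BTW avalanche on $\mathcal T$, averaged over $\mathcal T$.

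## V. PROBABILITY DISTRIBUTION OF TOPPLING WAVES

Consider first a finite graph with absorbing boundary. The configurations that start a wave are those with $h_o=k_o$ and no forbidden set avoiding $o$. Each arises from exactly one recurrent configuration. Their waves are the trees of $o$ in the spanning forests rooted at $o$ and at the boundary [5,27]. Thus the mean number $\nu(W)$ of waves equal to $W$ is $G(o,o)$ times the probability that this tree has vertex set $W$.

These statements pass to $\mathcal T$, and to either side of a shortcut, because $\omega$ is uniformly integrable. To check this, let $u(x)$ be the number of topplings at $x$. Then $u\le\omega=u(o)$, and $\sum_{y\sim x}[u(x)-u(y)]\le k_x$. Following a path from $o$ gives $u(x)\ge\omega-C_x$, with $C_x$ depending only on the degrees along the path. Dhar's formula [4] now gives $\langle(\omega-C_x)^+\rangle\le G(o,x)$, and $\inf_xG(o,x)=0$.

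By the matrix tree theorem, for a finite tree $\mathfrak t\ni o$,

$$\nu(\text{the tree of }o\text{ contains }\mathfrak t)=\det G|_{\mathfrak t}.\tag{8}$$

Let $\gamma_t$ be the loop erasure of $X[0,t]$. For a self avoiding path $\gamma$ from $o$, the standard formula for loop erased walk [20] reads $\int_0^\infty P_o(\gamma_t=\gamma)\,dt=\det G|_\gamma$.

Write $W_\Gamma$ for the set of sites joined to $\Gamma$ when all sites of $\Gamma$ are roots. For a finite tree $\Gamma\ni o$ it is finite, since it is the tree of $o$ conditioned to contain $\Gamma$. Summing Eq. (8) over the paths from $o$ to the sites of the wave gives, for $f\ge0$,

$$\nu\big[|W|f(W)\big]=\int_0^\infty E_o\langle f(W_{\gamma_t})\rangle\,dt .\tag{9}$$

Define $\Phi_o(\lambda)=\nu[1-e^{-\lambda|W|}]$ and $\mathcal L(\Gamma)=\langle e^{-\lambda|W_\Gamma|}\rangle$. Then

$$\Phi_\phi=\mathbb E\Phi_o,\qquad \Phi_\phi'=\mathbb E\int_0^\infty\mathcal L(\gamma_t)\,dt .$$

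Let $\tau_1<\tau_2<\cdots$ be the times of the cuts. The cuts divide the network and the walk into *slabs*. When a shortcut is crossed for the first time, the graph beyond it is a fresh copy of $\mathcal T$. Hence, as in Ref. [15], the slabs are independent, and all but the first are identically distributed.

More precisely, after a cut the network and the walk have the law $\hat{\mathbb P}$ of a walk conditioned never to cross an extra edge at $o$. This law has a bounded density with respect to $\mathbb P$.

Under $\hat{\mathbb P}$, let $H$ be the graph of the first slab and $\gamma$ the loop erasure of the walk in it. Put

$$\bar\tau=\hat{\mathbb E}\,\tau_1,\qquad \bar C=\hat{\mathbb E}\,\mathrm{Cap}_H(\gamma),\qquad \alpha=\bar C/\bar\tau ,$$

where $\mathrm{Cap}_H(\gamma)$ is the conductance from $\gamma$ to infinity in $H$. Both means are positive, and they are finite by Lemma 1.

**Lemma 5.** *As $\lambda\to0$, $\Phi_\phi(\lambda)\sim\sqrt{2\lambda/\alpha}$.*

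*Proof.* Define

$$g(\lambda)=1-\hat{\mathbb E}\,\mathcal L_H(\gamma),\qquad M(\lambda)=\hat{\mathbb E}\int_0^\infty\mathcal L(\gamma_t)\,dt .$$

For $t\ge\tau_j$ the path $\gamma_t$ contains the first $j$ cuts. The forests on the two sides of such a bridge are independent, so $\mathcal L(\gamma_t)$ factorizes over the slabs. All trees involved are finite, so every factor tends to one as $\lambda\to0$. Summing the geometric series gives

$$g\to0,\qquad M\sim\bar\tau/g,\qquad \Phi_\phi'\sim M.\tag{10}$$

A second relation is obtained by differentiating $g$. The loop erasure formula, applied to the branch from a site of $W_\gamma$ to $\gamma$ and read backward, yields

$$g'=\hat{\mathbb E}\Big[|\gamma|\,\mathcal L_H(\gamma)+\sum_{(x,y)}E_y\int_0^{\zeta}\mathcal L_H(\gamma\cup\gamma'_t)\,dt\Big].$$

The sum runs over the edges of $H$ with $x\in\gamma$ and $y\notin\gamma$. The path $\gamma'_t$ is the loop erasure of a second walk $X'$ from $y$, and $\zeta$ is the time at which $X'$ hits $\gamma$.

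Let $\rho$ be the time of the first cut of $X'$ at a shortcut that $X$ never crosses. On $\{\rho<\zeta\}$, the graph beyond this cut and the remaining walk have law $\hat{\mathbb P}$, independently of everything before. Moreover $\{\rho<\zeta\}=\{\zeta=\infty\}$ almost surely, and

$$\sum_{(x,y)}P_y(\zeta=\infty)=\mathrm{Cap}_H(\gamma).$$

The times after $\rho$ therefore contribute $[\bar C+o(1)]M$ to $g'$.

The remaining terms are bounded. If $X$ makes $J$ jumps before $\tau_1$, then

$$\min(\zeta,\rho)\le\tau'_{J+1}\le(J+1)^3\sup_j\,\tau_j'/j^3 ,$$

where $\tau'_j$ are the cut times of $X'$. Put $f(x)=\sum_{y\sim x}E_y\sup_j\tau_j'/j^3$. By Lemma 1 and unimodularity, $J$, $\tau_1$ and $f(o)$ have all moments. By stationarity, the sum of $f^2$ over the sites visited before time $n$ has mean $O(n)$. Hölder's inequality on each event $\{n-1\le\tau_1<n\}$ then shows that $(J+1)^3\sum_{x\in\gamma}f(x)$ is integrable.

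Thus $g'\sim\bar CM\sim\bar C\bar\tau/g$, and so $g\sim\sqrt{2\bar C\bar\tau\lambda}$. Equation (10) gives $\Phi_\phi'\sim(2\alpha\lambda)^{-1/2}$. ∎

Karamata's Tauberian theorem now gives $Q_\phi(n)\sim A(\phi)n^{-1/2}$, with

$$A(\phi)^2=\frac{2}{\pi\alpha}.\tag{11}$$

## VI. PROBABILITY DISTRIBUTIONS OF AVALANCHE SIZE AND AREA

It is now shown that a large wave is rarely followed by another large wave. For a given wave $W$, let $\omega_+$ and $s_+$ be the number and the total size of the later waves of the same avalanche.

Suppose that $W$ contains both ends of a shortcut $(x,y)$, and let $H$ be the side containing $o$ and $x$. Two observations are needed.

*(i) Given $W$, the later topplings in $H$ are stochastically dominated by those of the sandpile on $H$ alone, given the wave $W\cap H$.*

It is enough to check this in finite volume. The nodes of $W$ burn in the order in which they topple. Hence the configurations with wave $W$ are constrained only by the spreading of the wave and by the absence of forbidden sets in $W^c$. Both constraints split across the bridge.

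After one grain is subtracted at $x$, the heights on $H$ therefore have exactly the conditional law of the sandpile on $H$. In every later wave, $y$ topples at most once, and only after $x$. The far side thus never returns more grains than it receives, and every later toppling in $H$ is also legal for $H$ alone.

*(ii) Call the shortcut blocking if $y$ has a neighbor outside $W$. If it is blocking and $x$ topples $j$ more times, then $y$ topples at most $(j-1)^+$ more times.*

Before the wave $h_y=k_y-1$, and after it $h_y\le k_y-2$. The next toppling of $x$ therefore does not topple $y$.

Now represent the wave as $W_{\gamma_t}$, as in Eq. (9), with $t\ge\tau_D$. Let $H_j$ be the side of the $j$th cut containing $o$, and let $b_D$ be the number of blocking cuts among the first $D-1$. By (ii), if $\omega_+\le b_D$ then all later topplings lie in $H_D$. By (i),

$$P(s_+>K\mid W)\le r_{D,K},$$

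where

$$r_{D,K}=P_{H_1}(\omega_+>b_D\mid W\cap H_1)+P_{H_D}(s_+>K\mid W\cap H_D).$$

This quantity depends only on the first $D$ slabs and the forests in them. Equation (9) therefore gives

$$\mathbb E\,\nu\big[|W|e^{-\lambda|W|};\,s_+>K\big]\le\mathbb E\tau_D+M(\lambda)\,\mathbb E\,r_{D,K}.\tag{12}$$

Whether a cut is blocking is decided by the slab that follows it. It is blocking with positive probability. For example, the next jump may be the next cut, and a lattice neighbor of $y$ may be joined to infinity. By independence, $b_D\to\infty$ almost surely.

Avalanches on each $H_j$ are finite. Hence $\mathbb E\,r_{D,K}$ can be made arbitrarily small by choosing first $D$ and then $K$ large.

An avalanche has at most one wave with $|W|>K$ and $s_+\le K$. Writing $W^*$ for its largest wave, it follows that

$$\big\langle1-e^{-\lambda|W^*|}\big\rangle\ge\int_0^\lambda\mathbb E\,\nu\big[|W|e^{-\lambda'|W|};\,|W|>K,\ s_+\le K\big]\,d\lambda' .$$

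The waves with $|W|\le K$ contribute at most $K\,\mathbb E G(o,o)$ to $\Phi_\phi'$. By Eqs. (10) and (12), the right side is therefore at least $[1-\mathbb E\,r_{D,K}-o(1)]\,\Phi_\phi(\lambda)$ as $\lambda\to0$.

In the other direction, $|W^*|\le a\le s$, and $\langle1-e^{-\lambda s}\rangle\le\Phi_\phi(\lambda)$ by subadditivity. Both $\langle1-e^{-\lambda a}\rangle$ and $\langle1-e^{-\lambda s}\rangle$ are thus asymptotic to $\sqrt{2\lambda/\alpha}$. The Tauberian theorem completes the proof of Theorem 1. ∎

## VII. SCALING OF COEXISTING PROBABILITY DISTRIBUTIONS

Throughout this section $\ell=\ln(1/\phi)$, $\kappa=2\pi\mu/\ell$ and $\xi=\kappa^{-1/2}$.

### A. Reduction to a single plane

Put $c=1/[1+G(o,o)]$. Let $G_e$, $c_e$ and $\Phi_e$ be the values of $G(o,o)$, $c$ and $\Phi_o$ for the copy $\mathcal T_e$. The shortcut $e$ acts on the root plane as a conductance $c_e$ to infinity. On this plane, $G$ is therefore the Green function $G^V$ of the planar walk killed at the rate

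$$V(x)=\sum_{e:\,x_e=x}c_e .$$

By Eq. (8), the part of a wave in the root plane is distributed according to the wave measure $\nu^V$ of this killed walk.

For $V\equiv\kappa$, the product $\kappa\nu^\kappa(W)$ is the probability that $W$ is a tree of the massive forest with root $o$. The root of a tree is uniform on it. Hence

$$\nu^\kappa\big[1-e^{-u\kappa|W|}\big]=\psi_\kappa(u),\qquad \kappa^r\nu^\kappa\big[|W|^r\big]=\langle Y^{r-1}\rangle .\tag{13}$$

Given the planar part of the wave, each shortcut attached to it is crossed independently with probability $G_e/(1+G_e)$. The tree beyond it then has the wave measure of $\mathcal T_e$ divided by $G_e$. This gives the exact recursion

$$\Phi_o=\nu^V\Big[1-e^{-\lambda|W|}\prod_{e:\,x_e\in W}(1-c_e\Phi_e)\Big].\tag{14}$$

If killing rates $c_1,\dots,c_r$ are added at sites $x_1,\dots,x_r\in W$, then Eq. (8) and the resolvent identity give

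$$\nu^{V+\sum c_i\delta_{x_i}}(W)=\frac{\nu^V(W)}{\det[\delta_{ij}+c_iG^V(x_i,x_j)]}.\tag{15}$$

The constant $\alpha$ can also be written in terms of one plane. Let $c_0$ be an independent copy of $c$, and define

$$\theta=\frac{c_0}{1+c_0G(o,o)},\qquad m_1=\nu^V\big[|W|\big],\qquad m_2=\nu^V\Big[\sum_{e\ne e'}c_ec_{e'}\mathbf 1\{x_e,x_{e'}\in W\}\Big].$$

**Lemma 6.** *For every $\phi>0$, $\alpha=\mathbb E[\theta m_2]/\mathbb E[\theta m_1]$.*

*Proof.* The walk leaves the root plane forever through $e$ with probability $c_eG(o,x_e)$. For $f\ge0$ define

$$\mathcal Pf(\mathcal T)=\sum_ec_eG(o,x_e)f(\mathcal T_e).$$

Let $(c_1,f_1)$ be the values of $(c,f)$ for another independent copy of $\mathcal T$. The Mecke formula gives the first line below. Translating by $-x$ and applying the formula backward to $c_0$ gives the second:

$$\begin{aligned}\mathbb E[\theta\,\mathcal Pf]&=\mu\sum_x\mathbb E\big[c_0c_1f_1\,G^{V+c_0\delta_o+c_1\delta_x}(o,x)\big]\\&=\mathbb E\Big[c_1f_1\sum_xV(x)\,G^{V+c_1\delta_o}(o,x)\Big]\\&=\mathbb E\Big[\frac{c_1f_1}{1+c_1G^V(o,o)}\Big]=\mathbb E[\theta f].\end{aligned}$$

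The third equality holds because the planar walk is surely killed. The last holds because $c_1/[1+c_1G^V(o,o)]$ is symmetric in the two networks.

The loop erasure of the whole walk passes through a sequence of planes. Assign to each of them the conductance from the path to infinity through that plane's shortcuts off the path.

In the root plane, a path $\gamma$ followed by $e$ has probability $c_e\det G^V|_\gamma$. Its conductance is $\sum_{e'\ne e}c_{e'}P_{x_{e'}}(\text{hit }\gamma)$. By Wilson's algorithm the mean conductance is thus $m_2$. The mean time spent in the root plane is $m_1$. At depth $j$ the corresponding means are $\mathcal P^jm_2$ and $\mathcal P^jm_1$.

Sum these quantities over $j<n$ and divide by $n$. By the law of large numbers for slabs, the sums tend to $\bar C/\bar d$ and $\bar\tau/\bar d$, where $\bar d$ is the mean gain in depth per slab. They are bounded by the corresponding sums over the first $n$ slabs, so they also converge in mean. Multiplying by $\theta\le1$ and using the invariance just proved gives the result. ∎

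### B. Shortcuts as a uniform dissipation

**Lemma 7.** *As $\phi\to0$, $4\pi G(o,o)/\ell\to1$ in probability. Moreover $c\le C/\ell$ except with probability $O(\phi^{1/2})$.*

*Proof.* The disc of radius $\rho$ around $o$ is free of shortcuts except with probability $O(\phi\rho^2)$. In that case $G(o,o)\ge(2\pi)^{-1}\ln\rho-C$. The choice $\rho=\phi^{-1/4}$ proves the second claim, and $\rho=\phi^{-1/2}/\ell$ proves the lower half of the first.

For the upper half, send a current $1/n$ from $o$ to each of the $n$ nearest shortcuts, located at $x_1,\dots,x_n$, and from there to infinity. Let $\mathsf a(x)=(2\pi)^{-1}\ln|x|+O(1)$ be the potential kernel, with $\mathsf a(0)=0$. The energy in the plane is

$$\frac2n\sum_i\mathsf a(x_i)-\frac1{n^2}\sum_{i,j}\mathsf a(x_i-x_j).$$

The distances involved are of order $\phi^{-1/2}$, so its mean is $(1+1/n)\ell/4\pi+o(\ell)$.

The mean $\mathbb E G(o,o)$ is finite by Lemma 1. Thomson's principle gives

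$$\mathbb E G(o,o)\le\Big(1+\frac1n\Big)\frac{\ell}{4\pi}+o(\ell)+\frac{1+\mathbb E G(o,o)}{n}.$$

Letting $\phi\to0$ and then $n\to\infty$ shows that $\mathbb E G(o,o)\le[1+o(1)]\ell/4\pi$. Together with the lower bound this proves the claim. ∎

In the rest of this section $X$ denotes the walk on $\mathbb Z^2$, and $\mathbb E_V$ denotes the average over $V$ alone.

**Lemma 8.** *Fix $r$ and $T$, and let $X^1,\dots,X^r$ be independent walks. As $\phi\to0$,*

$$\sup_{t_1,\dots,t_r\le T/\kappa}\Big|\,\mathbb E_V\exp\Big(-\sum_i\int_0^{t_i}V(X^i_\sigma)\,d\sigma\Big)-e^{-\kappa\sum_it_i}\Big|\to0$$

*in probability, uniformly in the starting points. Also, for all $t$ and all small $\phi$,*

$$\mathbb E\exp\Big(-\int_0^tV(X_\sigma)\,d\sigma\Big)\le Ce^{-\delta(\kappa t)^{1/3}}.\tag{16}$$

*Proof.* Let $I_t(x)$ be the time that one walk spends at $x$ before time $t$. The shortcuts form a Poisson process, so the averaged survival probability is $e^{-\mathcal H_t}$, where

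$$\mathcal H_t=\mu\sum_x\mathbb E_V\big[1-e^{-cI_t(x)}\big]=\int_0^t\mu\,\mathbb E_V\big[c\,e^{-cI_\sigma(X_\sigma)}\big]\,d\sigma .$$

The integrand is at most $C\kappa$, by Lemma 7.

Put $t_0=1/(\kappa\ell)$, and replace $I_\sigma(X_\sigma)$ by the time spent at $X_\sigma$ during $[\sigma-t_0,\sigma]$. For $\sigma\le T/\kappa$ the mean difference is at most $\int_{t_0}^{T/\kappa}p_t(o,o)\,dt=O(\ln\ell)$. Since $\mu\,\mathbb E c^2\le C\kappa/\ell$, the resulting error in $\mathcal H$ tends to zero in mean.

The new integrand is stationary, and its values are independent at time lags above $t_0$. By time reversal, the local time in it has the law of $I_{t_0}(o)$. The Erdős–Taylor theorem [28] states that $4\pi I_t(o)/\ln t$ tends in law to a unit exponential variable. Since $\ln t_0\sim\ell$, the mean of the integrand is asymptotic to

$$\mu\,\frac{4\pi}{\ell}\cdot\frac12=\kappa .$$

The variance of its integral is $O(1/\ell)$. By monotonicity, $\mathcal H_t-\kappa t\to0$ in probability, uniformly for $t\le T/\kappa$.

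For several walks, the exponent differs from $\sum_i\mathcal H^i_{t_i}$ by at most

$$\mu\,\mathbb E[c^2]\sum_{i<j}\sum_xI^i_{T/\kappa}(x)\,I^j_{T/\kappa}(x).$$

Because $p_t\le C/t$, this has mean $O(1/\ell)$.

To prove Eq. (16), put $n=(\kappa t)^{1/3}$, which may be assumed large. The walk reaches the distance $3n\xi$ by time $t/2$, except with probability $Ce^{-\delta n}$. On first reaching the distance $3j\xi$, it has a fixed positive probability of staying within $\xi$ of that point for a time $\xi^2$ and accumulating an exponent at least $1/2$ there. These regions are disjoint, so the exponents add. Hence $\mathcal H_t\ge\delta n$, except with probability $Ce^{-\delta n}$. ∎

Let $\mathcal B_R$ be the disc of radius $R\xi$ around $o$. For $r\ge1$, let $\mathsf M_r$ be the measure on $(V,x_1,\dots,x_r)$ obtained by weighting the law of $V$ by $\kappa^r\nu^V(x_1,\dots,x_r\in W)$. Put $x_0=o$.

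**Lemma 9.** *For fixed $r$ and $\phi\to0$:*

*(a) The mass of $\mathsf M_r$ is bounded. The mass of the event that some $x_i\notin\mathcal B_R$ tends to zero as $R\to\infty$, uniformly in $\phi$.*

*(b) For every $R\le\infty$,*

$$\mathsf M_r(\text{all }x_i\in\mathcal B_R)-\kappa^r\nu^\kappa\big[|W\cap\mathcal B_R|^r\big]\to0 .$$

*(c) In $\mathsf M_r$ measure, $4\pi G^V(x_i,x_j)/\ell\to\delta_{ij}$ for $0\le i,j\le r$.*

*Proof.* The weight $\nu^V(x_1,\dots,x_r\in W)$ is at most $G^V(o,x)$, where $x$ is the farthest of the points. The mass outside $\mathcal B_R$ is therefore at most

$$C\kappa\int_0^\infty\mathbb E\Big[(1+\kappa|X_t|^2)^{r-1}e^{-\int_0^tV};\ |X_t|>R\xi\Big]dt .$$

The total mass has the same bound without the restriction on $X_t$. The Cauchy–Schwarz inequality and Eq. (16) prove (a). The same bounds hold for $V\equiv\kappa$.

By Eq. (8) and Wilson's algorithm, $\mathsf M_r$ has the following representation. A walk $X^1$ is run from $o$ for a time $t_1$, integrated with $\kappa\,dt_1$, and $x_1$ is its endpoint. For $i\ge2$, the point $x_i$ is summed with weight $\kappa$. A walk $X^i$ is run from it until the time $t_i$ at which it hits the earlier loop erasures. All of this is independent of $V$, which enters only through the weight

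$$\exp\Big(-\sum_i\int_0^{t_i}V(X^i_\sigma)\,d\sigma\Big)\le1 .$$

By (a) and Eq. (16), one may restrict to $x_i\in\mathcal B_R$ and $1/T\le\kappa t_1\le T$, with $R$ and $T$ large. The remaining integration has bounded mass. If all $t_i\le T'/\kappa$, Lemma 8 replaces the averaged weight by $e^{-\kappa\sum t_i}$. Otherwise both weights are at most $e^{-T'}+o(1)$. Letting $T'\to\infty$ proves (b).

The diagonal part of (c) follows from Lemma 7, since the points are independent of $V$ before weighting. After the restriction, every difference $x_i-x_j$ with $i\ne j$ has a density at most $C\kappa$. By (a), $\kappa\sum_x\mathbb E G^V(o,x)\le C$. Hence $G^V(x_i,x_j)$ has bounded mean, which proves the rest of (c). ∎

Part (c) has two consequences, which hold in $\mathsf M_r$ measure and uniformly in the rates $c_i\ge0$. First,

$$\det[\delta_{ij}+c_iG^V(x_i,x_j)]=[1+o(1)]\prod_i\Big(1+\frac{c_i\ell}{4\pi}\Big),\tag{17}$$

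with or without the index $0$. Second, adding the rates at $x_1,\dots,x_r$ changes $G^V(o,o)$ by $o(\ell)$. The determinant is always at least one, which provides the domination used below.

### C. Amplitude and scaling function

Consider first the variable $Y$. All its moments are bounded, by Eq. (13) and Lemma 9(a). It is also true that

$$\mathrm{Prob}(Y<\delta^4)\le C\sqrt\delta\quad\text{for all small }\delta .\tag{18}$$

This is trivial if $\delta^2\xi<1$, because $Y\ge\kappa$. Otherwise, the branch from $o$ to its root reaches the distance $\delta\xi$, except with probability $O(\delta)$. Given this, Beurling's estimate [20] shows that a walk started within $\delta^2\xi$ of $o$ hits the branch before being killed, except with probability $O(\sqrt\delta)$. By Markov's inequality, half of that disc belongs to the tree, except with probability $O(\sqrt\delta)$. This proves Eq. (18).

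It follows that $\langle Y\rangle$ lies between positive constants. Moreover, uniformly in $\kappa$,

$$\psi_\kappa(v)=v-\tfrac12\langle Y\rangle v^2+O(v^3)\quad(v\to0),\qquad \psi_\kappa(v)/v\to0\quad(v\to\infty).$$

With $v=z+F$, Eq. (3) reads $z=v-\psi_\kappa(v)$. The first expansion gives the first part of Eq. (6). The second gives $F/z\to0$ as $z\to\infty$. Concavity gives $\psi_\kappa(z)\le F\le(1+F/z)\psi_\kappa(z)$, and the second part of Eq. (6) follows.

Next define

$$w=\frac\mu\kappa\,\frac{c}{1+c\ell/4\pi}=\frac{2\ell}{\ell+4\pi+4\pi G(o,o)} .$$

Then $w\le2$, and $w\to1$ in probability by Lemma 7.

*Proof of Eq. (4).* The Mecke formula and Eq. (15) give

$$\mu\,\mathbb E[\theta m_2]=\mu^3\sum_{x_1,x_2}\mathbb E\,\frac{c_0c_1c_2\ \nu^V(x_1,x_2\in W)}{\det[\delta_{ij}+c_iG^V(x_i,x_j)]_{i,j=0}^2},$$

where $c_0,c_1,c_2$ are independent copies of $c$. By Eq. (17), each of them yields a factor $\kappa\,\mathbb E w\sim\kappa$. The set on which Eq. (17) fails contributes $o(\kappa)$, because $\mu\,\mathbb E c\le C\kappa$.

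Lemma 9(b) and Eq. (13) now give $\mu\,\mathbb E[\theta m_2]\sim\kappa\langle Y\rangle$. In the same way $\mu\,\mathbb E[\theta m_1]\to1$. By Lemma 6, $\alpha\sim\kappa\langle Y\rangle$, and Eq. (11) gives Eq. (4). ∎

*Proof of Eq. (5).* Put $\lambda=\kappa z$, $u=\mathbb E[w\Phi_o]$ and $v=z+u$. Place a Poisson number of marks, with mean $\lambda$, on every site. Also mark each shortcut $e$ independently with probability $c_e\Phi_e$, which is at most one. Let $\mathcal N$ be the number of marks on $W$. Equation (14) becomes

$$\Phi_o=\nu^V[\mathrm{Prob}(\mathcal N\ge1)].$$

Regard the marks of the first kind as shortcuts with $c=0$. The marks per site then have the intensity

$$\Xi(dc)=\lambda\,\delta_0(dc)+\mu\,\mathbb E[\Phi_o\,c;\ c\in dc].$$

It satisfies

$$\int\frac{\Xi(dc)}{1+c\ell/4\pi}=\kappa v,\qquad \int\Xi(dc)\le C\kappa v .$$

The inequality follows from Lemma 7, $c\Phi_o\le1$ and $\mu\phi^{1/2}=o(\kappa)$.

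Let $\mathcal N_R$ count the marks on $W\cap\mathcal B_R$. By the Mecke formula and Eq. (15), its $r$th factorial moment under $\mathbb E\nu^V$ is

$$\sum_{x_1,\dots,x_r\in\mathcal B_R}\mathbb E\int\frac{\nu^V(x_1,\dots,x_r\in W)}{\det[\delta_{ij}+c_iG^V(x_i,x_j)]}\prod_{i=1}^r\Xi(dc_i).$$

Suppose first that $v$ stays bounded. By Eq. (17) and Lemma 9, this expression equals

$$v^r\kappa^r\nu^\kappa\big[|W\cap\mathcal B_R|^r\big]+o(1).$$

For $R\ge1$ it is also at most $(CR^2)^r$, so the inclusion–exclusion series for $\mathrm{Prob}(\mathcal N_R\ge1)$ may be summed term by term. The marks outside $\mathcal B_R$ have a small first moment, by Lemma 9(a). Letting $R\to\infty$ and using Eq. (13) gives

$$\mathbb E\Phi_o=\psi_\kappa(v)+o(1).\tag{19}$$

The calculation is unchanged if the factor $w$ is inserted, because the added rates change $G(o,o)$ by only $o(\ell)$. Therefore

$$u=\psi_\kappa(z+u)+o(1).\tag{20}$$

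It remains to check that $v$ is bounded. If $v>1$, keep each mark independently with probability $1/v$. The probability that some mark remains is at least $1/v$ times the original probability. The preceding calculation applies to the thinned marks, with $v$ replaced by one. It gives

$$\frac uv\le\psi_\kappa(1)+o(1)\le1-\delta ,$$

where the last step uses Eq. (18). Hence $v\le\max(1,z/\delta)$.

By Eq. (18), the map $u\mapsto\psi_\kappa(z+u)$ is a contraction uniformly in $\kappa$. Equation (20) thus implies $u-F_\kappa(z)\to0$, and Eq. (19) gives Eq. (5). This completes the proof of Theorem 2. ∎

These results can be compared with Eq. (1). With a scaling function that is independent of $\phi$ and tends to a constant, Eq. (1) makes $A(\phi)$ proportional to $\phi^{-\Delta_x\alpha_x}$. Equation (4) shows that $A(\phi)$ is of order $\phi^{-1/2}\sqrt{\ln(1/\phi)}$, for both the size and the area. The fitted exponents $0.41$ and $0.38$ are therefore not asymptotic, and no other choice of exponents restores Eq. (1).

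## VIII. CONCLUSION

The DSM on two dimensional SWNs has been analyzed in the thermodynamic limit, with its random loss of grains retained. For every $\phi>0$, the tails of the avalanche size and area are asymptotic to that of a single wave, $A(\phi)n^{-1/2}$. This property is not confined to the random network regime $\phi\ge0.1$ of Ref. [12].

As $\phi\to0$, the shortcuts act on each plane as a uniform dissipation $8\pi\phi/\ln(1/\phi)$, and they also start new waves in other planes. The balance of these two effects gives the coexistence law (3) for waves and the avalanche amplitude (4).

Some questions are not settled here. The full crossover function is obtained for waves. For whole avalanches only the MF tail and its amplitude are obtained, and the small size regime involves the open exponents of the square lattice. The lifetime distribution and finite size scaling in $L$ are not treated. The law of $Y$ is expected to converge as $\kappa\to0$, but this is neither proved nor used.
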